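\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\Diamond}
\newcommand{\Nv}{\mathrm{Nom}}
\newcommand{\cell}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Completeness transfer in hybrid logic]{A negative solution to the completeness transfer problem for hybrid logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kripke completeness is known to pass from a modal logic to its hybrid extension if the logic has Sahlqvist axioms (ten Cate, Marx, Viana) or admits a suitable filtration (Bezhanishvili, ten Cate). Whether it always does is a question going back to Gargov and Goranko. We answer it negatively, for all standard hybrid languages and all sound effective calculi at once. One counterexample is a finitely axiomatised unimodal logic with the global finite model property, on whose frames validity with a single nominal is $\Pi^1_1$-hard. Another is a decidable extension of $\mathbf{S4}$ with the finite model property. In the opposite direction, completeness does transfer to the basic hybrid language for every transitive logic of finite width.
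\end{abstract}

\maketitle

\section{Introduction}

Nominals, that is, atoms true at exactly one point, entered modal logic with Prior and Bull~\cite{Bul70}; see Areces and ten Cate~\cite{AC07} for the history and a survey. Much of their appeal lies in completeness theory. Once a suitable base calculus is fixed, every extension by axioms without propositional variables is Kripke complete. Many familiar logics, however, need axioms with variables, and for these the natural hope is that a completeness theorem, once proved, survives the addition of nominals.

Gargov and Goranko~\cite{GG93} raised this as a \emph{transfer problem}: if a modal logic is Kripke complete, must its minimal extension with nominals be Kripke complete? They worked in a language that also has the universal modality, and the question was later taken up for weaker hybrid languages. Ten Cate \emph{et al.}~\cite{CMV05} gave a positive answer for Sahlqvist logics. Bezhanishvili and ten Cate~\cite{BC06} did so for, among others, logics that have a master modality and admit filtration; see also~\cite[Ch.~8]{Cat05}. They observed as well that decidability need not transfer. That does not decide the problem, since an undecidable logic may be finitely axiomatised and complete. The universal modality is a separate source of trouble: adding it can destroy the finite model property (Wolter~\cite{Wol94}) and even completeness (see Kracht~\cite{Kra99}). As far as we know, the effect of nominals themselves on completeness has remained open. The situation is summarised below.

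\begin{center}
\begin{tabular}{ll}
\toprule
Modal logic & Completeness transfers\\
\midrule
Sahlqvist & yes\\
with master modality and filtration & yes\\
transitive, of finite width & \emph{unknown}\\
above $\mathbf{S4}$, with the finite model property & \emph{unknown}\\
finitely axiomatised, with the finite model property & \emph{unknown}\\
Kripke complete & \emph{unknown}\\
\bottomrule
\end{tabular}
\end{center}

We fill in the four missing entries. Our counterexamples, Theorems~\ref{th:uni} and~\ref{th:s4}, are decidable logics with the global finite model property, so the universal modality alone does them no harm. Yet the formulas with one nominal that are valid on their frames cannot be recursively enumerated. The failure therefore depends neither on the choice of hybrid operators nor on the choice of rules.

Both examples have frames with two parts that modal formulas can only handle separately. A nominal makes the two parts coincide, and a relation between them then becomes a relation of one part to itself. Several of the tools are borrowed. Deriving incompleteness from the complexity of frame validity goes back to Thomason~\cite{Tho75}. The strength of the doubling function in monadic logic was noticed by Robinson~\cite{Rob58} and used in temporal logic by Alur and Henzinger~\cite{AH94}. The reduction to one modality is a variant of Thomason's simulation~\cite{Tho74,KW99}. The ladder with an ascending chain attached, in \S\ref{sec:trans}, is modelled on Fine's incomplete logic~\cite{Fin74a}, and the positive result there rests on his analysis of finite width~\cite{Fin74b}.

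\section{Terminology and notation}

Our terminology is that of Blackburn \emph{et al.}~\cite{BRV01}. A \emph{logic} is a normal modal logic with finitely many unary modalities, and an \emph{$L$-frame} is a Kripke frame validating $L$. We say that $x$ \emph{sees} $y$ if $x\mathrel{R}y$.

A logic $L$ has the \emph{global finite model property} if the following holds. Whenever $\phi$ cannot be derived from $L\cup\{\gamma\}$ by modus ponens and necessitation, there is a model on a finite $L$-frame in which $\gamma$ is true everywhere and $\phi$ is not. This implies the finite model property, and for extensions of $\mathbf{K4}$ the two are equivalent. It also implies that the minimal extension of $L$ by the universal modality has the finite model property~\cite{GP92}.

\subsection{Hybrid languages}

The \emph{basic hybrid language} adds nominals to the modal language. A valuation must make each nominal true at exactly one point. A \emph{hybrid language} is the basic one extended by any subset of the following: the satisfaction operators $@$, the binders $\downarrow$ and $\exists$, and the universal modality.

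Fix a nominal $i$. We write $\Nv(L)$ for the set of basic hybrid formulas that contain no nominal other than $i$ and are valid on all $L$-frames. Such formulas belong to every hybrid language and mean the same in each.

\subsection{Calculi}

Hybrid calculi come in many varieties, with and without rules such as (Name), (Paste) or (Cov); see~\cite{AC07,GG93}. The following definition covers all of these.

\begin{definition}
A \emph{calculus} for a hybrid language is a recursively enumerable set $\mathsf{C}$ of inferences, each with finitely many premisses (possibly none), and each preserving validity on every frame. The closure of a logic $L$ under $\mathsf{C}$ is denoted by $L^{\mathsf{C}}$. It is \emph{Kripke complete} if it is the set of all formulas of the language valid on some class of frames.
\end{definition}

\begin{lemma}\label{lem:re}
If $\Nv(L)$ is not recursively enumerable in $L$, then $L^{\mathsf{C}}$ is Kripke incomplete for every hybrid language and every calculus $\mathsf{C}$.
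\end{lemma}

\begin{proof}
Suppose $L^{\mathsf{C}}$ is the set of formulas valid on a class $K$. As $L\subseteq L^{\mathsf{C}}$, all members of $K$ are $L$-frames, so $\Nv(L)\subseteq L^{\mathsf{C}}$. Conversely, $L^{\mathsf{C}}$ is valid on all $L$-frames. Hence $\Nv(L)$ is the intersection of $L^{\mathsf{C}}$ with a decidable set of formulas. But $L^{\mathsf{C}}$ is recursively enumerable in $L$.
\end{proof}

\section{Time at two speeds}\label{sec:speeds}

We begin with four boxes $\X$, $\G$, $[1]$, $[2]$. The duals of the last three are $\F$, $\langle1\rangle$, $\langle2\rangle$, and $\alpha$ abbreviates $\langle1\rangle\top$.

\begin{definition}
$L_0$ is the least logic containing the following formulas, for $k\in\{1,2\}$.
\begin{align}
&\X\neg p\leftrightarrow\neg\X p,\qquad \G p\to p\wedge\X\G p,\qquad \G(p\to\X p)\to(p\to\G p)\tag{ltl}\\
&\langle k\rangle p\to[k]p\tag{fun}\\
&\alpha\leftrightarrow\langle2\rangle\top,\qquad \alpha\leftrightarrow\X\alpha,\qquad [k]\neg\alpha\tag{dom}\\
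&\X[1]p\leftrightarrow[1]\X p,\qquad \X[2]p\leftrightarrow[2]\X\X p\tag{step}\\
&[1]\G p\leftrightarrow\G[1]p,\qquad [2]\G p\leftrightarrow\G([2]p\wedge[2]\X p)\tag{box}
\end{align}
\end{definition}

The formulas (ltl) axiomatise linear temporal logic $\mathbf{LTL}$ in $\X$ and $\G$. We will use the standard fact that every $\mathbf{LTL}$-consistent formula is true at $0$ in a model on $(\omega,{+1},\leq)$ whose valuation is ultimately periodic; see~\cite[Ch.~2]{KM08} and~\cite{SC85}.

\begin{lemma}\label{lem:frames}
A frame is an $L_0$-frame if and only if
\begin{enumerate}
\item $R_\X$ is a total function $s$, and $R_\G$ is its reflexive transitive closure;
\item $R_1$ and $R_2$ are partial functions $f_1$, $f_2$ with a common domain $A$, their values lie outside $A$, and $x\in A$ iff $s(x)\in A$;
\item $f_k(s(x))=s^k(f_k(x))$ for all $x\in A$ and $k\in\{1,2\}$.
\end{enumerate}
\end{lemma}

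\begin{proof}
The first formula of (ltl) says that $R_\X$ is a total function. The second gives $x\mathrel{R_\G}s^n(x)$ for all $n$. The third, with $p$ true exactly at the points $s^n(x)$, shows that $x$ has no other $R_\G$-successors. Then (fun) and (dom) express (2), and (step) expresses (3). Conversely, (1)--(3) make all the axioms valid. For (box), observe that the points $f_2(s^n(x))$ and $s(f_2(s^n(x)))$, for $n\in\omega$, are precisely the points $s^m(f_2(x))$, for $m\in\omega$.
\end{proof}

Put $\boxtimes\phi=\G\phi\wedge[1]\G\phi\wedge[2]\G\phi$. By Lemma~\ref{lem:frames}, if $\boxtimes\phi$ is true at a point of a model on an $L_0$-frame, then $\phi$ is true throughout the submodel generated by that point.

\begin{example}\label{ex:AB}
The frame $\str{A}$ has points $a_n,b_n,c_n$ for $n\geq0$. The function $s$ raises indices by one, $f_1(a_n)=b_n$, and $f_2(a_n)=c_{2n}$. The frame $\str{B}$ has points $a_n,b_n$ for $n\geq1$. Again $s$ raises indices by one and $f_1(a_n)=b_n$, but now $f_2(a_n)=b_{2n}$. Both are $L_0$-frames. In $\str{A}$ two different sequences are read, one at twice the speed of the other. In $\str{B}$ a single sequence is read at both speeds.
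\end{example}

Modal formulas, as we now show, are content with $\str{A}$.

\begin{lemma}\label{lem:fmp}
Every $L_0$-consistent formula is satisfiable on a finite $L_0$-frame.
\end{lemma}

\begin{proof}
For each variable $p$ take four variables $p^0,\dots,p^3$. We translate each formula $\phi$ into temporal formulas $\phi^0,\dots,\phi^3$. The translations commute with the Boolean connectives, and for the boxes they are given by the table.
\[
\begin{array}{c|cccc}
t&(\X\phi)^t&(\G\phi)^t&([1]\phi)^t&([2]\phi)^t\\ \hline
0&\X\phi^0&\G\phi^0&\phi^1&\phi^2\\
1&\X\phi^1&\G\phi^1&\top&\top\\
2&\phi^3&\G(\phi^2\wedge\phi^3)&\top&\top\\
3&\X\phi^2&\G(\phi^3\wedge\X\phi^2)&\top&\top
\end{array}
\]
Let $O_0\phi=\phi$, $O_1\phi=[1]\phi$, $O_2\phi=[2]\phi$ and $O_3\phi=[2]\X\phi$. Let $\sigma$ be the substitution of $O_tp$ for $p^t$. We claim that
\begin{equation}\tag{$*$}\label{eq:nf}
L_0\vdash\alpha\to(O_t\phi\leftrightarrow\sigma\phi^t)\qquad(t\leq3).
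\end{equation}
The proof is by induction on $\phi$, for all $t$ together. Since $\alpha\to\X\alpha$ and $\alpha\to\G\alpha$ are theorems, formulas provably equivalent under $\alpha$ may be exchanged within $\X$ and $\G$. Under $\alpha$ each $O_t$ commutes with the Boolean connectives, by (fun), (dom) and (ltl). The entries of row $0$ follow at once from the induction hypothesis. The entries $\top$ are correct because (dom) yields $O_t\neg\alpha$ for $t\geq1$, as well as $\neg\alpha\to[k]\bot$. We have $O_2\X\phi=O_3\phi$, and the other two entries for $\X$ come from (step). The entries for $\G$ in rows $1$ and $2$ come from (box). Finally, $\X\G\phi\leftrightarrow\G\X\phi$ is in $\mathbf{LTL}$, so (box) and (step) give
\[
[2]\X\G\phi\;\leftrightarrow\;\G([2]\X\phi\wedge[2]\X\X\phi)\;\leftrightarrow\;\G(O_3\phi\wedge\X O_2\phi).
\]
This proves~\eqref{eq:nf}. In the same way, since $\neg\alpha$ implies $\X\neg\alpha$, $\G\neg\alpha$ and $[k]\bot$, we get $L_0\vdash\neg\alpha\to(\phi\leftrightarrow\sigma'\phi^1)$, where $\sigma'$ substitutes $p$ for $p^1$.

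Now let $\phi$ be consistent. One of $\phi\wedge\alpha$ and $\phi\wedge\neg\alpha$ is consistent, so one of $\phi^0$ and $\phi^1$ is $\mathbf{LTL}$-consistent. Take a model on $\omega$ in which it is true at $0$, and whose valuation has period $\pi$ from $h$ onwards. On $\str{A}$, make $p$ true at $a_n$, $b_n$, $c_{2n}$, $c_{2n+1}$ according as $p^0$, $p^1$, $p^2$, $p^3$ is true at $n$. By induction, reading the table, the same relation holds between any $\psi$ and $\psi^0,\dots,\psi^3$. So $\phi$ is true at $a_0$ or at $b_0$.

Identify $a_n$ with $a_{n+\pi}$ and $b_n$ with $b_{n+\pi}$ for $n\geq h$, and $c_n$ with $c_{n+2\pi}$ for $n\geq2h$. This respects $s$, $f_1$, $f_2$ and the valuation. Hence it defines a bounded morphism onto a finite model, whose frame validates $L_0$ because $\str{A}$ does.
\end{proof}

With one nominal we can insist on $\str{B}$. A \emph{tiling system} $\mathcal{T}=(T,H,V,t_0)$ consists of a finite set $T$, relations $H,V\subseteq T^2$, and a tile $t_0\in T$. A \emph{recurrent tiling} is a map $g\colon\omega^2\to T$ such that $g(c,j)\mathrel{H}g(c+1,j)$ and $g(c,j)\mathrel{V}g(c,j+1)$ for all $c,j$, and $g(c,0)=t_0$ for infinitely many $c$. By Harel~\cite{Har85}, the existence of a recurrent tiling is a $\Sigma^1_1$-complete problem.

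Regard the tiles as variables, take two more variables $P$ and $M$, and let $\theta_{\mathcal{T}}$ be the conjunction of
\begin{align}
&\alpha\wedge[1]\X i\wedge[2]i\label{t:tie}\\
&[1]P\wedge\G([2]P\leftrightarrow[1]P)\wedge\G[2]\X\neg P\label{t:P}\\
&[1]\neg M\wedge\G([2]M\leftrightarrow[1]M)\wedge\G([2]\X M\leftrightarrow[1]P)\label{t:M}\\
&\textstyle\G[1]\bigvee_{t}\bigl(t\wedge\bigwedge_{t'\neq t}\neg t'\wedge\X(M\vee t)\bigr)\label{t:copy}\\
&\textstyle\G\bigl([1]M\to\bigvee_{(t,t')\in V}([1]t\wedge[2]t')\bigr)\label{t:V}\\
&\textstyle\G\bigl([1]\X M\to\bigvee_{(t,t')\in H}([1]\X t\wedge[2]\X t')\bigr)\label{t:H}\\
&\G\F([1]P\wedge[2]\X t_0).\label{t:rec}
\end{align}

\begin{lemma}\label{lem:tiling}
The formula $\theta_{\mathcal{T}}$ is satisfiable on an $L_0$-frame if and only if $\mathcal{T}$ has a recurrent tiling.
\end{lemma}

\begin{proof}
Put $\cell{c}{j}=2^{c+j+1}+2^j$. This enumerates without repetition the numbers with exactly two ones in binary, which we call \emph{cells}. We have $2\cell{c}{j}=\cell{c}{j+1}$, and
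\begin{equation}\tag{$\dag$}\label{eq:cell}
\text{the largest cell not exceeding } 2\cell{c}{j}-1 \text{ is } \cell{c+1}{j}.
\end{equation}
Indeed, a number strictly between $\cell{c+1}{j}$ and $2\cell{c}{j}$ has the form $2^{c+j+2}+z$ with $2^j<z<2^{j+1}$, and so has at least three ones.

Suppose $\theta_{\mathcal{T}}$ is true at $r$. For $n\geq1$ let $a_n=s^{n-1}(r)$ and $b_n=s^{n-1}(f_1(r))$. As $i$ names a single point, \eqref{t:tie} gives $f_2(r)=b_2$. By Lemma~\ref{lem:frames}, then, $f_1(a_n)=b_n$ and $f_2(a_n)=b_{2n}$ for all $n$. By induction on $n$, \eqref{t:P} shows that $P$ is true at $b_n$ iff $n$ is a power of two, and \eqref{t:M} shows that $M$ is true at $b_n$ iff $n$ is a cell. By \eqref{t:copy}, exactly one tile $t(n)$ is true at $b_n$, and $t(n+1)=t(n)$ unless $n+1$ is a cell.

Put $g(c,j)=t(\cell{c}{j})$. The vertical condition is \eqref{t:V} at $a_n$ for $n=\cell{c}{j}$. For $n=\cell{c}{j}-1$, formula \eqref{t:H} at $a_n$ gives $g(c,j)\mathrel{H}t(2\cell{c}{j}-1)$, and the latter tile is $g(c+1,j)$ by \eqref{eq:cell}. By \eqref{t:rec}, there are infinitely many $c$ with $t(2^{c+1}+1)=t_0$, that is, $g(c,0)=t_0$.

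Conversely, let $g$ be a recurrent tiling, and work in $\str{B}$. Let $i$ name $b_2$, and interpret $P$ and $M$ as above. For $n\geq3$ put the tile $g(c,j)$ at $b_n$, where $\cell{c}{j}$ is the largest cell not exceeding $n$. Put $t_0$ at $b_1$ and $b_2$. The same calculations show that \eqref{t:tie}--\eqref{t:rec} are true at $a_1$.
\end{proof}

\section{One modality suffices}\label{sec:uni}

Write $\D_0,\D_1,\D_2,\D_3$ for the duals of $\X,[1],[2],\G$, and $R_0,\dots,R_3$ for their relations. In this section an index $k$ is read modulo $4$, while $a$ ranges over $\{0,1,2,3,*\}$.

For a frame $\str{F}=(W,R_0,\dots,R_3)$, let $\str{F}^{+}$ be the unimodal frame on $W\times\{0,1,2,3,*\}$ with the following edges:
\[
(w,k)\to(w,k-1),\qquad (w,0)\to(w,*),\qquad (w,k)\to(w',k)\ \text{ if } w\mathrel{R_k}w'.
\]
Define variable-free formulas
\[
\textstyle S_*=\Box\bot,\qquad S_0=\D S_*,\qquad S_k=\D S_{k-1}\wedge\bigwedge_{l<k}\neg S_l\quad(k=1,2,3).
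\]
They are pairwise incompatible, and in $\str{F}^+$ the formula $S_a$ defines $W\times\{a\}$. Points satisfying $S_a$ are said to have \emph{sort} $a$. Let $\nabla\phi=\bigvee_k\bigl(S_k\wedge\D(S_{k-1}\wedge\phi)\bigr)$. Let $\tau$ be the translation that fixes variables and nominals, commutes with the Boolean connectives, and satisfies
\[
\tau(\D_k\psi)=\nabla^{4-k}\D(S_k\wedge\nabla^k\tau\psi)\qquad(k=0,1,2,3).
\]

\begin{definition}
$L_1$ is the least unimodal logic containing the following formulas, for every $k$ and every axiom $\chi$ of $L_0$.
\begin{align}
&S_*\vee S_0\vee S_1\vee S_2\vee S_3,\qquad S_k\to\D S_{k-1}\wedge\Box(S_k\vee S_{k-1}\vee S_*)\tag{sort}\\
&S_k\wedge\D(S_{k-1}\wedge p)\to\Box(S_{k-1}\to p),\qquad \D(S_*\wedge p)\to\Box(S_*\to p)\tag{uniq}\\
&\neg S_*\wedge p\to\nabla^4p\tag{cyc}\\
&S_0\to\tau\chi\tag{sim}
\end{align}
\end{definition}

Let $\str{G}=(U,R)$ be an $L_1$-frame, or the frame of a generated submodel of the canonical model of $L_1$. By (sort), every point has a sort. By (sort) and (uniq), a point $z$ of sort $k$ has exactly one successor $d(z)$ of sort $k-1$. Its other successors have sort $k$, except that a point of sort $0$ also has exactly one successor of sort $*$. By (cyc), $d^4(z)=z$. In the canonical case these facts hold because distinct points are separated by formulas.

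For $x$ of sort $0$, let $x_k=d^{4-k}(x)$, and let $x_*$ be the successor of $x$ of sort $*$. Every point of sort $k$ is $x_k$ for exactly one $x$. Define $\str{G}^-$ on the points of sort $0$ by putting $x\mathrel{R_k}y$ iff $x_k\mathrel{R}y_k$. For any valuation on $\str{G}$, and its restriction to $\str{G}^-$, induction on $\psi$ gives
\begin{equation}\label{eq:tau}
\str{G},x\Vdash\tau\psi\iff\str{G}^-,x\Vdash\psi.
\end{equation}
So if $\str{G}$ is an $L_1$-frame, then $\str{G}^-$ is an $L_0$-frame. Conversely, let $\str{F}$ be an $L_0$-frame. Then $\str{F}^+$ plainly validates (sort), (uniq) and (cyc), and $(\str{F}^+)^-\cong\str{F}$. Since \eqref{eq:tau} uses only those axioms, $\str{F}^+$ validates (sim) too.

\begin{theorem}\label{th:uni}
The unimodal logic $L_1$ is finitely axiomatised and has the global finite model property, so it is Kripke complete and decidable. The set $\Nv(L_1)$ is $\Pi^1_1$-hard.
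\end{theorem}

\begin{proof}
For each variable $p$ take five variables $p_a$. Translate each unimodal formula $\phi$ into formulas $\phi_a$, commuting with the Boolean connectives and putting
\[
(\D\phi)_*=\bot,\qquad (\D\phi)_0=\D_0\phi_0\vee\phi_3\vee\phi_*,\qquad (\D\phi)_k=\D_k\phi_k\vee\phi_{k-1}\quad(k\neq0).
\]
Suppose $\str{G}$ and $\str{G}^-$ carry valuations such that $p$ is true at $x_a$ iff $p_a$ is true at $x$. The above description of successors shows, by induction on $\phi$, that
\begin{equation}\label{eq:back}
\str{G},x_a\Vdash\phi\iff\str{G}^-,x\Vdash\phi_a.
\end{equation}

Now suppose $\phi$ cannot be derived from $L_1\cup\{\gamma\}$. Let $\str{G}$ be the generated submodel of the canonical model formed by the points containing $\Box^n\gamma$ for all $n$. Then $\phi$ is false at some point $z$ of $\str{G}$. If $z$ has sort $*$, the submodel on $\{z\}$ is the required finite countermodel. So let $z=x_k$, and give $\str{G}^-$ the valuation required for~\eqref{eq:back}; we may assume every variable is of the form $p_a$.

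On the points of sort $0$, the variable $p_l$ is defined in $\str{G}$ by $\nabla^{4-l}p$, and $p_*$ by $\D(S_*\wedge p)$. By~\eqref{eq:tau}, therefore, every set definable in $\str{G}^-$ is definable in $\str{G}$. So (sim) makes all substitution instances of the axioms of $L_0$ true throughout $\str{G}^-$, and hence all theorems of $L_0$. By~\eqref{eq:back}, the formula
\[
\textstyle\boxtimes\bigl(\bigwedge_a\gamma_a\bigr)\wedge\neg\phi_k
\]
is true at $x$, so it is $L_0$-consistent. By Lemma~\ref{lem:fmp} it is true at the root $w$ of a model on a finite rooted $L_0$-frame $\str{F}$, and every $\gamma_a$ is true throughout this model. On $\str{F}^+$, make $p$ true at $(w',a)$ iff $p_a$ is true at $w'$. By~\eqref{eq:back} again, $\gamma$ is true everywhere and $\phi$ is false at $(w,k)$. This proves the global finite model property. Together with finite axiomatisability, it gives decidability.

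If $\theta_{\mathcal{T}}$ is satisfiable on an $L_0$-frame $\str{F}$, then $S_0\wedge\tau\theta_{\mathcal{T}}$ is satisfiable on $\str{F}^+$, by~\eqref{eq:tau}. Conversely, suppose $S_0\wedge\tau\theta_{\mathcal{T}}$ is satisfied on an $L_1$-frame $\str{G}$. The conjuncts $\alpha$ and $[2]i$ force $i$ to name a point of sort $0$, so $\theta_{\mathcal{T}}$ is satisfied on $\str{G}^-$. By Lemma~\ref{lem:tiling}, $\neg(S_0\wedge\tau\theta_{\mathcal{T}})\in\Nv(L_1)$ iff $\mathcal{T}$ has no recurrent tiling.
\end{proof}

Lemma~\ref{lem:re} now answers the question of Gargov and Goranko.

\begin{corollary}
Kripke completeness does not transfer to any hybrid language: $L_1^{\mathsf{C}}$ is Kripke incomplete for every calculus $\mathsf{C}$.
\end{corollary}

\section{Transitive frames}\label{sec:trans}

The frames of $L_1$ are not transitive, and one might hope that transfer holds at least for transitive logics. We show that it fails above $\mathbf{S4}$, but holds when the width is bounded.

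\subsection{A counterexample above $\mathbf{S4}$}

\begin{definition}
For $1\leq e<n$ and $m\geq1$, the finite preorder $\str{F}(e,n,m)$ consists of the following points.
\begin{itemize}
\item Five final clusters $C_1,\dots,C_5$, where $C_k$ has $k$ points.
\item Two \emph{ladders}, with points $x_{j,k}$ for $1\leq j\leq n$ and $y_{j,k}$ for $1\leq j\leq m$, where $k\in\{1,2,3\}$. We call $j$ the \emph{level}, and let $x_{0,k}=y_{0,k}$ be a fixed point of $C_k$. The point $x_{j+1,k}$ sees $x_{j,l}$ for $l\neq k$, and likewise for $y$.
\item Points $c_j$ for $e\leq j\leq n$. Each $c_j$ sees $C_4$ and all three $x_{j,k}$.
\item Points $d_j$ for $e\leq j<n$. Each $d_j$ sees every $c_l$ and $d_l$ with $l\geq j$.
\item A point $u$ seeing $C_5$ and all three $x_{n,k}$, a point $v$ seeing $C_5$ and all three $y_{m,k}$, and a root $r$ seeing everything.
\end{itemize}
The relation is the least preorder with these properties.

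Let $\mathcal{K}$ be the class of those $\str{F}(e,n,m)$ for which either $m\neq n$, or the $e$-th Turing machine halts on empty input within $n$ steps. Let $L_2$ be the logic of $\mathcal{K}$.
\end{definition}

By its definition, $L_2$ extends $\mathbf{S4}$ and has the finite model property. It is decidable because no single formula can force two long ladders to have equal length.

\begin{lemma}\label{lem:dec}
$L_2$ is decidable.
\end{lemma}

\begin{proof}
Code $\str{F}(e,n,m)$ by the word $\mathtt{a}^{e-1}\mathtt{b}^{n-e+1}\mathtt{c}^{m}$. Assign $x_{j,k}$, $c_j$ and $d_j$ to position $j$, assign $y_{j,k}$ to position $n+j$, and assign the remaining $18$ points to position $1$. Each position receives boundedly many points, and the preorder is uniformly first-order definable from the letters and the order of positions. So, given $\phi$, we can write a monadic second-order sentence about words which says that $\phi$ is satisfiable on the coded frame. By B\"uchi's theorem~\cite{Buc60}, we can compute a deterministic automaton accepting exactly the codes of such frames. Let $N$ be its number of states.

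If it accepts a code with $m\geq N$, then by pumping the block of $\mathtt{c}$'s it also accepts one with $m\neq n$. Hence $\phi$ is satisfiable in $\mathcal{K}$ iff the automaton accepts a code of one of three kinds:
\begin{enumerate}
\item $m\geq N$;
\item $m<N$ and $n\neq m$;
\item $n=m<N$, and machine $e$ halts within $n$ steps.
\end{enumerate}
The codes of the first two kinds form a regular language. Those of the third kind form a finite set, which we can compute.
\end{proof}

To speak about the frames, fix pairwise incompatible satisfiable Boolean formulas $q_{k,l}$, for $1\leq l\leq k\leq5$. Define
\begin{align*}
\kappa_k&=\textstyle\Box\bigl(\bigvee_l q_{k,l}\wedge\bigwedge_l\D q_{k,l}\bigr)&&(1\leq k\leq5)\\
\xi_{0,k}&=\kappa_k,\qquad \textstyle\xi_{j+1,k}=\neg\D\xi_{j,k}\wedge\bigwedge_{l\neq k}\D\xi_{j,l}&&(k,l\in\{1,2,3\})\\
\lambda_j&=\D\xi_{j,1}\wedge\D\xi_{j,2}\wedge\D\xi_{j,3},\qquad \eta_j=\lambda_j\wedge\neg\lambda_{j+1}\\
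\upsilon&=\lambda_0\wedge\D\kappa_5\wedge\neg\D\kappa_4\\
\gamma_j&=\eta_j\wedge\D\kappa_4\wedge\neg\D\kappa_5\\
\delta_j&=\textstyle\lambda_{j+1}\wedge\D\gamma_j\wedge\neg\D\kappa_5\wedge\bigwedge_{l<j}\neg\D\gamma_l\\
\varepsilon_e&=\textstyle\D\kappa_1\wedge\dots\wedge\D\kappa_5\wedge\D\delta_e\wedge\bigwedge_{l<e}\neg\D\gamma_l .
\end{align*}
In any model on a preorder, the $\kappa_k$ are pairwise incompatible, and each is inherited by successors.

\begin{lemma}\label{lem:rigid}
Consider a model on $\str{F}(e,n,m)$ in which every $\kappa_k$ is true somewhere. Then:
\begin{enumerate}
\item $\kappa_k$ is true exactly on $C_k$;
\item for $j\geq1$, $\xi_{j,k}$ is true exactly at those of $x_{j,k}$, $y_{j,k}$ that exist;
\item $\upsilon$ is true exactly at $u$ and $v$; moreover, $\lambda_j$ is true at $u$ iff $j\leq n$, and at $v$ iff $j\leq m$;
\item $\delta_j$ is true exactly at $d_j$ if $e\leq j<n$, and nowhere otherwise;
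\item $\varepsilon_e$ is true exactly at $r$, and $\varepsilon_{e'}$ is true nowhere if $e'\neq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\kappa_k$ is true on some final cluster, which must have at least $k$ points. Different $k$ need different clusters. Going down from $k=5$, we find that $\kappa_k$ is true on $C_k$. Every point outside the final clusters sees two of them, so it satisfies no $\kappa_k$.

(2) By (1) and induction, $\xi_{j+1,k}$ is true at the points that see level-$j$ points with both indices other than $k$, and none with index $k$. Points of the final clusters, and ladder points of level at most $j$, see at most one index on level $j$. Ladder points of level at least $j+2$ see all three. Each $c_l$ and $d_l$, and each of $u$, $v$, $r$, sees all three or none. Only $x_{j+1,k}$ and $y_{j+1,k}$ remain.

(3) This is immediate from (1) and (2).

(4) The points satisfying $\D\kappa_4\wedge\neg\D\kappa_5$ are the $c_l$, the $d_l$, and the points of $C_4$. The only $\eta_j$ true at $c_l$ is $\eta_l$, the only one true at $d_l$ is $\eta_n$, and none is true on $C_4$. Thus $\gamma_j$ is true nowhere if $j<e$, and exactly at $c_j$ if $e\leq j<n$. Since $\delta_j$ implies $\D\kappa_4\wedge\neg\D\kappa_5\wedge\lambda_{j+1}\wedge\D\gamma_j$, it can only be true if $e\leq j<n$, and then only at some $d_l$ with $l\leq j$. Its last conjunct fails at $d_l$ for $l<j$, and all its conjuncts hold at $d_j$.

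(5) Only $r$ sees all five final clusters. There, $\D\delta_{e'}$ holds iff $e\leq e'<n$, and $\bigwedge_{l<e'}\neg\D\gamma_l$ holds iff $e'\leq e$.
\end{proof}

Let $\theta_e=\varepsilon_e\wedge\D\upsilon\wedge\Box(\upsilon\to i)$.

\begin{lemma}\label{lem:halt}
The formula $\theta_e$ is satisfiable on an $L_2$-frame if and only if machine $e$ halts on empty input.
\end{lemma}

\begin{proof}
If the machine halts, then $\str{F}(e,n,n)\in\mathcal{K}$ for some $n>e$. Make $q_{k,l}$ true at the $l$-th point of $C_k$, and all variables false outside the final clusters. By Lemma~\ref{lem:rigid}, $\varepsilon_e\wedge\D\upsilon$ is true at $r$, and $\upsilon$ only at $u$ and $v$. Identifying $y_{j,k}$ with $x_{j,k}$ and $v$ with $u$ is a bounded morphism. Its image is an $L_2$-frame, on which $\theta_e$ is satisfied when $i$ names the image of $u$.

Suppose now that the machine does not halt. We first check that $L_2$ contains the following formulas, where $p$ and $q$ are fresh variables.
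\begin{align}
&\neg\Bigl(\D p\wedge\Box\bigl(p\to\D\Box\neg p\wedge\D(p\wedge q)\wedge\D(p\wedge\neg q)\bigr)\Bigr)\label{s:noeth}\\
&\varepsilon_e\wedge\Box(\upsilon\to\lambda_{j+2})\to\Box(\delta_j\to\D\delta_{j+1})&&(j\geq e)\label{s:next}\\
&\varepsilon_e\wedge\D(\upsilon\wedge\eta_j)\to\D(\upsilon\wedge\neg\eta_j)&&(j\geq0)\label{s:diff}
\end{align}
If \eqref{s:noeth} failed at a point of a frame in $\mathcal{K}$, we could take a maximal successor of that point satisfying $p$. This successor satisfies $\D\Box\neg p$, so its cluster is not final, and hence is a singleton. It would then satisfy both $q$ and $\neg q$. For the other two formulas, Lemma~\ref{lem:rigid} shows that $\varepsilon_e$ can be true only at the root of some $\str{F}(e,n,m)$, and here $m\neq n$. If $\lambda_{j+2}$ is true at $u$, then $j+1<n$, so $d_j$ sees $d_{j+1}$. This gives \eqref{s:next}. No $\eta_j$ is true at both $u$ and $v$, which gives \eqref{s:diff}.

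Assume that $\theta_e$ is true at a point $z$ of a model on an $L_2$-frame. Then $z$ has exactly one successor $w$ satisfying $\upsilon$. By \eqref{s:diff}, no $\eta_j$ is true at $w$. As $\lambda_0$ is true at $w$, so is every $\lambda_j$. From $\D\delta_e$ and \eqref{s:next} we now obtain successors $w_e\mathrel{R}w_{e+1}\mathrel{R}\cdots$ of $z$ with $\delta_j$ true at $w_j$. They are distinct, since the $\delta_j$ are pairwise incompatible.

Make $p$ true exactly at the $w_j$, and $q$ exactly at those with $j$ even. Each $w_j$ satisfies $\D\gamma_j$, so it sees a point $t$ satisfying $\kappa_4$. Each $w_l$ satisfies $\lambda_{l+1}$, so by the definition of the $\xi$'s it sees a point satisfying $\kappa_1$, $\kappa_2$ or $\kappa_3$. Hence $t$ sees no $w_l$, and $\Box\neg p$ is true at $t$. So \eqref{s:noeth} fails at $z$, a contradiction.
\end{proof}

\begin{theorem}\label{th:s4}
$L_2$ is a decidable extension of $\mathbf{S4}$ with the finite model property, and $L_2^{\mathsf{C}}$ is Kripke incomplete for every hybrid language and every calculus $\mathsf{C}$.
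\end{theorem}

\begin{proof}
By Lemma~\ref{lem:halt}, the complement of the halting problem is many-one reducible to $\Nv(L_2)$. Apply Lemmas~\ref{lem:dec} and~\ref{lem:re}.
\end{proof}

\begin{corollary}
There are continuum many extensions $L$ of $\mathbf{S4}$ with the finite model property such that every $L^{\mathsf{C}}$ is Kripke incomplete.
\end{corollary}

\begin{proof}
Repeat the construction with machines using an oracle $Z\subseteq\omega$. The resulting logic $L_Z$ is decidable in $Z$, while $\Nv(L_Z)$ is not recursively enumerable in $Z$. By Lemma~\ref{lem:halt}, $L_Z$ determines which machines halt with oracle $Z$, and so it determines $Z$.
\end{proof}

\subsection{Finite width}

The points $c_j$ form arbitrarily large antichains. We show that this feature cannot be avoided. An extension of $\mathbf{K4}$ has \emph{finite width} if, for some $n$, it contains
\[
\textstyle\bigwedge_{k\leq n}\D p_k\to\bigvee_{k\neq l}\D\bigl(p_k\wedge(p_l\vee\D p_l)\bigr).
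\]
Let $L$ be such a logic, and let $\str{M}$ be its canonical model over a finite set of variables. A point $x$ of $\str{M}$ is \emph{noneliminable} if some formula is true at $x$ and false at all $y$ such that $x\mathrel{R}y$ but not $y\mathrel{R}x$. Let $\str{M}'$ be the restriction of $\str{M}$ to these points. Fine~\cite{Fin74b} proved the completeness of $L$ by establishing the following; see also~\cite[Sect.~10.4]{CZ97}.
\begin{enumerate}
\item[(F1)] A formula true at $x$ is true at some noneliminable point that equals $x$ or is seen by $x$. Consequently, points of $\str{M}'$ satisfy the same formulas in $\str{M}'$ as in $\str{M}$.
\item[(F2)] The frame of $\str{M}'$ validates $L$.
\end{enumerate}

Let $L^{\mathsf{H}}$ be the least set of basic hybrid formulas that contains $L$ and the usual axioms
\begin{equation}\tag{nom}
\D^n(i\wedge p)\to\Box^m(i\to p)\qquad(n,m\geq0),
\end{equation}
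and is closed under modus ponens, necessitation, and substitution of formulas for variables and of nominals for nominals.

\begin{theorem}\label{th:width}
If $L\supseteq\mathbf{K4}$ has finite width, then $L^{\mathsf{H}}$ is Kripke complete.
\end{theorem}

\begin{proof}
All of $L^{\mathsf{H}}$ is valid on $L$-frames. Let $\phi$ be $L^{\mathsf{H}}$-consistent. Read its nominals as variables, and let $\str{M}$ be the canonical model of $L$ over the atoms of $\phi$. Some point $x$ contains $\phi$ and all members of $L^{\mathsf{H}}$ in these atoms. By necessitation, the successors of $x$ contain the latter too. So (F1) gives a noneliminable point $y$ containing both $\phi$ and these members of $L^{\mathsf{H}}$. Let $\str{N}$ be the submodel of $\str{M}'$ generated by $y$. Then $\phi$ is true at $y$ in $\str{N}$, and the frame of $\str{N}$ validates $L$ by (F2).

Suppose points $z$ and $z'$ of $\str{N}$ both contain a nominal $j$. If $\psi\in z$, then $\D^n(j\wedge\psi)\in y$ for some $n\leq1$, so $\psi\in z'$ by (nom). Hence $z=z'$, and every nominal is true at no more than one point. Finally, add a disjoint copy of the frame, and let the nominals that are true nowhere name points of the copy. The result is a hybrid model on an $L$-frame that satisfies $\phi$.
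\end{proof}

\section{Final remarks}

The negative results use nothing about a nominal except that it is true at one point. They therefore apply to any language able to say that a variable has this property. For instance, with the difference modality $\mathsf{D}$ it is expressed by $\psi\vee\mathsf{D}\psi$, where $\psi$ is $p\wedge\neg\mathsf{D}p$. So completeness does not transfer to difference logic either. The table from the introduction now reads as follows.

\begin{center}
\begin{tabular}{ll}
\toprule
Modal logic & Completeness transfers\\
\midrule
Sahlqvist & yes\\
with master modality and filtration & yes\\
transitive, of finite width & yes, to the basic language\\
above $\mathbf{S4}$, with the finite model property & no, to any language\\
finitely axiomatised, with the finite model property & no, to any language\\
Kripke complete & no, to any language\\
\bottomrule
\end{tabular}
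\end{center}

Two questions remain. The logic $L_1$ is finitely axiomatised but not transitive, while $L_2$ is transitive but given by its frames. We do not know whether one example can have both properties.

\begin{question}
Does completeness transfer for all finitely axiomatisable Kripke complete extensions of $\mathbf{K4}$, or of $\mathbf{S4}$?
\end{question}

Both constructions also depend on a failure of compactness. In the first, $\G$ is the closure of $\X$. In the second, the frames admit no infinite strictly ascending chains. It is natural to ask whether this is essential.

\begin{question}
Does completeness transfer for all strongly Kripke complete modal logics?
\end{question}

\end{document}
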